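\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ctl}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cnt}{\operatorname{cnt}}
\newcommand{\bcnt}{\operatorname{bcnt}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Seg}{\mathit{Seg}}
\newcommand{\e}{\varepsilon}
\newcommand{\inc}{\mathtt{i}}
\newcommand{\res}{\mathtt{r}}

\begin{document}
\title{Deciding the counter and exponent hierarchies\\ of $\omega B$- and $\omega S$-regular languages}
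\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\omega B$- and $\omega S$-regular languages extend $\omega$-regular languages with quantities that must stay bounded, or must tend to infinity. They are described by automata with counters, and by expressions with an additional exponent. Boja\'nczyk and Colcombet, who introduced them, asked whether the number of counters and the nesting of exponents induce strict hierarchies, and whether these hierarchies are decidable.

We answer both questions positively for both classes. We show that the least number of counters and the least nesting depth of a given language are computable. More generally, one can decide whether some language of a given level lies between two given languages. The nesting problem contains the star height problem, and its level zero is the question of whether the language is $\omega$-regular. On finite words, the same method computes the least number of counters of a regular cost function.
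\end{abstract}

\section{Introduction}

Once a class of languages has been identified, it is natural to ask how much of each resource a given language needs. For regular languages this leads to the star height problem, and for infinite words and trees it leads to the index problems. Such questions are difficult for nondeterministic models, because saving one resource may cost a number of states for which no bound is known in advance.

Boja\'nczyk and Colcombet \cite{BC06,BC17} added two variants of the Kleene star to $\omega$-regular expressions. The exponent $B$ requires the number of iterations to stay bounded along the infinite word, and the exponent $S$ requires it to tend to infinity. Thus $(a^Bb)^\omega$ and $(a^Sb)^\omega$ consist of the words $a^{n_0}ba^{n_1}b\cdots$ in which $(n_i)$ is bounded, and tends to infinity, respectively. Allowing one of the two exponents gives the $\omega B$-regular and the $\omega S$-regular languages. Each of these classes consists of the complements of the other, and each has an equivalent model of automata with counters.

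The open questions that close \cite{BC17} include the following. Do the number of counters and the nesting of exponents induce strict hierarchies? Are these hierarchies decidable? Can one decide whether an $\omega B$- or $\omega S$-regular language is $\omega$-regular? We answer all three for the classes $\omega B$ and $\omega S$. The questions of \cite{BC17} also concern the larger class $\omega BS$, in which the two exponents are mixed. We do not treat that class.

\subsection*{Related works and motivating examples}

The depth of an expression can overestimate the depth of its language. For instance,
$$((a^Bb)^Bc)^\omega=(c+(a+b)^Bbc)^\omega .$$
On the other hand, $(((a^Bb)^*c)^Bd)^\omega$ needs two nested exponents and two counters. The two measures can be far apart. If $R$ is a regular language, then one counter suffices to recognize the words $u_0\$u_1\$\cdots$ in which the $u_i$ belong to $R$ and have bounded length. We will see that the nesting depth of this language is exactly the star height of $R$.

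Star height was shown to be computable by Hashiguchi \cite{Has88} and by Kirsten \cite{Kir05}. Their strategy is to build canonical approximations of a language, indexed by an integer, and to decide whether one of them is exact. Colcombet and L\"oding \cite{CL08} applied it to the index problem on trees, and we follow it as well. In those works the approximations are regular, so the last step is a limitedness problem. Here the approximations count by themselves, and two different orders of magnitude have to be handled together. On finite words, problems with several orders of magnitude are the subject of Colcombet's magnitude monadic logic \cite{Col13b}. We give a direct proof of the statement on infinite words that we need.

Skrzypczak \cite{Skr14} proved that a language which is both $\omega B$- and $\omega S$-regular is $\omega$-regular. This characterizes level zero, but does not by itself provide a test for it. For regular cost functions on finite words \cite{Col09,Col13a}, effective characterizations are known for two restrictions of one-counter automata: the temporal class \cite{CKL10} and distance automata \cite{CKMT16}. We know of no earlier algorithm for any level $k\geq1$ of the hierarchies considered here, on finite or on infinite words.

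\subsection*{Contributions}

We consider three measures: the nesting depth of exponents, the number of counters in the automata of \cite{BC17}, and the number of counters when a B\"uchi condition is available for free. Our main result (Theorem~\ref{thm:main}) holds for each measure and for each of the classes $\omega B$ and $\omega S$. Given two languages $L',L$ of the class and an integer $k$, one can decide whether some language of measure at most $k$ contains $L'$ and is contained in $L$. The three measures are therefore computable.

The proof has two parts. We first construct a sequence of level-$k$ sublanguages of $L$ such that every level-$k$ sublanguage of $L$ is contained in one of them. The whole sequence is described by a single automaton with a second sort of counters. We then decide whether a member of this sequence contains $L'$, using a finite semigroup with two iteration operators.

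We also compute the number of counters and the nesting depth of regular cost functions (Corollary~\ref{cor:cost}), and show that the hierarchies are strict (Theorem~\ref{thm:strict}).

\subsection*{Organisation of the paper}

Sections~\ref{sec:lang} and~\ref{sec:stab} recall the languages and the algebraic tools. Section~\ref{sec:layers} expresses the three measures in a common formalism. The approximations are built for finite words in Section~\ref{sec:univ}, and for infinite words in Section~\ref{sec:approx}. Section~\ref{sec:algo} contains the algorithm, and Section~\ref{sec:power} compares the levels.

\subsection*{Notations}

We fix a finite alphabet $A$. The letter $X$ stands for $B$ or $S$, and a statement that does not name a case holds in both. A sequence $(N_i)$ of natural numbers is \emph{admissible} if it is bounded (when $X=B$), or if it tends to infinity (when $X=S$). ``Almost all'' means all but finitely many.

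A \emph{safety automaton} is a nondeterministic finite automaton on infinite words in which every infinite run is accepting. Its language is a \emph{safety language}. When an automaton for a language $R$ is understood, $R_{p,q}$ is the set of nonempty words labelling a path from $p$ to $q$.

\section{$\omega B$- and $\omega S$-regular languages}\label{sec:lang}

\subsection{Families and expressions}

A \emph{family} is a sequence $F=(F_N)_{N\in\N}$ of languages of finite words, nondecreasing if $X=B$ and nonincreasing if $X=S$. Its \emph{domain} is $\dom F=\bigcup_NF_N$. A language is identified with a constant family. Operations and inclusions between families are taken for each $N$ separately.

A sequence of words $(u_i)$ \emph{matches} $F$ if there is an admissible sequence $(N_i)$ such that $u_i\in F_{N_i}$ for almost all $i$. We write $F\approx G$ if $F$ and $G$ are matched by the same sequences. The language $F^\omega$ consists of the infinite words $u_0u_1\cdots$ such that $(u_i)$ matches $F$ and every $u_i$ is in $\dom F$.

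The \emph{$X$-expressions} are given by
$$E:=\emptyset\mid\e\mid a\mid E+E\mid EE\mid E^*\mid E^X.$$
An expression denotes a family. Its $N$-th language is obtained by reading every $B$ as ``at most $N$ iterations'' and every $S$ as ``at least $N$ iterations''. A language is \emph{$\omega X$-regular} if it is a finite union of languages $V\cdot E^\omega$, where $V$ is regular and $E$ is an $X$-expression. This is the semantics of \cite{BC17}: by induction on $E$, the infinite word sequences associated there with $E$ are the sequences over $\dom E$ that match $E$.

The \emph{depth} of an expression is the largest number of nested exponents $X$ in it. Stars are not counted. We write $\depth(L)$ for the least $k$ such that $L$ can be described with expressions of depth at most $k$.

\subsection{Automata}

An \emph{$\omega X$-automaton} has a finite set $Q$ of states, an initial state, a finite set $\Gamma$ of counters, and a set of transitions $\Delta\subseteq Q\times A\times\{\e,\inc,\res\}^\Gamma\times Q$. The action $\inc$ is an increment and the action $\res$ is a reset.

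Let $\rho$ be a word over $\Delta$. The resets of a counter $\gamma$ cut $\rho$ into possibly empty factors, called the \emph{segments} of $\gamma$. The \emph{size} of a segment is its number of increments of $\gamma$. An infinite run is \emph{accepting} if every counter is reset infinitely often and the sizes of its segments form an admissible sequence. Acceptance does not depend on any finite prefix of the run. These automata recognize exactly the $\omega X$-regular languages, the translations are effective, and emptiness is decidable \cite{BC17}.

A \emph{B\"uchi $\omega X$-automaton} also has a set of B\"uchi transitions, which an accepting run must use infinitely often. We write $\cnt(L)$ for the least number of counters of an $\omega X$-automaton for $L$, and $\bcnt(L)$ for the least number of counters of a B\"uchi $\omega X$-automaton for $L$. Thus $\bcnt(L)=0$ if and only if $L$ is $\omega$-regular.

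\section{Stabilization semigroups}\label{sec:stab}

\subsection{Trees and terms}

A \emph{stabilization semigroup} \cite{Col09} is a finite ordered semigroup $M$ with a monotone map $e\mapsto e^\sharp$ from idempotents to idempotents. This map satisfies $(e^\sharp)^\sharp=e^\sharp\leq e$, and $(xy)^\sharp=x(yx)^\sharp y$ whenever $xy$ and $yx$ are idempotent. It follows that $ee^\sharp=e^\sharp e=e^\sharp$. Direct products of stabilization semigroups are stabilization semigroups. So is any finite semigroup, with the trivial order and $e^\sharp=e$.

A \emph{tree} over a word of $M^+$ is an ordered tree with values in $M$, whose leaves spell this word. Each inner node has at least two children and is of one of three kinds.
\begin{description}
\item[Binary:] it has two children, and its value is the product of their values.
\item[Idempotent:] its children have the same idempotent value $e$, and its value is $e$.
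\item[Stabilization:] its children have the same idempotent value $e$, and its value is $e^\sharp$.
\end{description}
The value of the tree is the value of its root, and a single leaf has height $0$. The tree is \emph{$n$-low} if its idempotent nodes have at most $n$ children. It is \emph{$n$-high} if its stabilization nodes have more than $n$ children. An \emph{$n$-computation} is a tree which is both $n$-low and $n$-high.

\begin{thm}[{\cite[Section 3]{Col13a}}]\label{thm:exist}
For every $n\geq2$, every word of $M^+$ has an $n$-computation of height at most $3|M|$.
\end{thm}

If $n$ exceeds the length of the word, we obtain a tree of height at most $3|M|$ with no stabilization node. We call it a \emph{Simon tree} \cite{Sim90}. Its value is the product of the word.

A map $h:A\to M$ allows us to speak of trees over words of $A^+$. \emph{Terms} are given by $t:=a\mid tt\mid t^\sharp$. The value of a term in $M$ is defined when $\sharp$ is applied only to subterms with idempotent values. Terms over a subset of $M$ are defined in the same way. For $n\geq2$, the word $t(n)$ is obtained by reading each $\sharp$ as an $n$-th power. If $t$ has a value, then $t(n)$ has a natural tree with that value. This tree has no idempotent node, and its stabilization nodes have $n$ children.

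\subsection{Recognized families}

Two functions $A^+\to\N\cup\{\infty\}$ are \emph{equivalent} if they are bounded on the same sets. A \emph{$B$-automaton} $\ctl$ is a nondeterministic automaton on finite words with counters as above. We write $\ctl[m]$ for the regular language of words having an accepting run whose segments all have size at most $m$. The automaton defines the function $u\mapsto\inf\{m:u\in\ctl[m]\}$.

An \emph{$S$-automaton} is dual. Some of its resets are \emph{checked}, and it maps $u$ to the supremum, over accepting runs, of the least size of a segment ending with a checked reset. \emph{Cost MSO} is monadic second-order logic with predicates $|Y|\leq N$, which must occur positively. A sentence maps $u$ to the least $N$ that makes it true. As usual, $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\begin{thm}[\cite{Col09,Col13a}]\label{thm:rec}
Up to equivalence, $B$-automata, $S$-automata and cost MSO effectively define the same functions, called \emph{regular cost functions}. For such a function $f$, one can compute a stabilization semigroup $M$, a map $h:A\to M$ and a set $I\subseteq M$ with the following property. For every $H$ there is $\alpha:\N\to\N$ such that, for every $n\geq 2$ and every tree of height at most $H$ and of value $x$ over a word $u$:
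\begin{itemize}
\item if the tree is $n$-low and $x\notin I$, then $f(u)\leq\alpha(n)$;
\item if $f(u)\leq n$ and the tree is $\alpha(n)$-high, then $x\notin I$.
\end{itemize}
\end{thm}

We restate this so that the two cases look alike. A family $F$ of nonempty words is \emph{regular} if the function $u\mapsto\inf\{N:u\in F_N\}$ (for $X=B$), or $u\mapsto\sup\{N:u\in F_N\}$ (for $X=S$), is a regular cost function. We then say that $M$ \emph{recognizes} $F$ with the accepting set $\Acc=M\setminus I$ (for $X=B$), or $\Acc=I$ (for $X=S$).

Consider a sequence of trees of bounded height. It is \emph{low} if all its trees are $n$-low for a single $n$. It is \emph{high} if, for every $n$, almost all its trees are $n$-high. When $X=B$, \emph{pessimistic} means low and \emph{optimistic} means high. When $X=S$, the two words are exchanged. The two implications of Theorem~\ref{thm:rec}, or their contrapositives when $X=S$, give the following.
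\begin{description}
\item[(R1)] If the words $u_i$ have pessimistic trees with values in $\Acc$, then $(u_i)$ matches $F$.
\item[(R2)] If $(u_i)$ matches $F$ and the $u_i$ have optimistic trees, then almost all these trees have values in $\Acc$.
\item[(R3)] Let $H,n_0\in\N$ and let $(N_i)$ be admissible. There is an admissible sequence $(n_i)$ with $n_i\geq n_0$ such that, for almost all $i$, every $n_i$-computation of height at most $H$ over a word of $F_{N_i}$ has its value in $\Acc$.
\end{description}
These properties survive when $M$ is replaced by its product with another stabilization semigroup. Finitely many regular families can therefore be recognized by the same $M$. Notice also that the natural trees of the words $t(n)$ are both pessimistic and optimistic.

\section{Layered families}\label{sec:layers}

\subsection{Definition}

Let $\Theta$ be a finite alphabet, let $\mathbf F=(F^\theta)_{\theta\in\Theta}$ be families of nonempty words, and let $R\subseteq\Theta^+$ be regular. The \emph{regular layer} $R[\mathbf F]$ is the family
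$$R[\mathbf F]_N=\bigcup_{\theta_1\cdots\theta_r\in R}F^{\theta_1}_N\cdots F^{\theta_r}_N .$$
The \emph{$X$-layer} $R^X[\mathbf F]$ is defined by the same union, restricted to $r\leq N$ if $X=B$ and to $r\geq N$ if $X=S$. We call $R$ the \emph{control} of the layer. For a single family $F$ and the control $\theta^+$, we write $F^+$ and $F^{+X}$.

\begin{defi}
The class $\At_0$ consists of the letters. The class $\C_k$ consists of the regular layers over families of $\At_k$. The class $\At_{k+1}$ consists of $\C_k$ and of the $X$-layers over families of $\C_k$. These $X$-layers are said to have \emph{level} $k+1$. The classes $\At'_k$ and $\C'_k$ are defined in the same way, allowing only $X$-layers of the form $F^{+X}$.
\end{defi}

For $K\subseteq\Theta^\omega$, let $K[\mathbf F]$ be the set of words $u_0u_1\cdots$ such that $u_i\in F^{\theta_i}_{N_i}$ for all $i$, for some $\theta_0\theta_1\cdots\in K$ and some admissible $(N_i)$. The $u_i$ are called \emph{blocks}. If $\K$ is a class of families, then $\Omega(\K)$ is the class of finite unions of languages $V\cdot K[\mathbf F]$, where $V$ is regular, $K$ is a safety language, and all $F^\theta$ belong to $\K$.

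We say that $G$ \emph{replaces} $F$ if $G\approx F$ and $\dom G\subseteq\dom F$. Layers preserve this relation. To see it, decompose each word of a matching sequence and consider, for each $\theta$, the sequence of all factors assigned to $\theta$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item All the families above have regular domains. The classes $\C_k$ and $\C'_k$ are closed under regular layers. The classes $\C_k$ and $\At_{k+1}$ are closed under letter-to-letter morphisms and under intersection with regular languages.
\item Let $\K$ be $\C_k$ or $\C'_k$. Then $\Omega(\K)$ consists of the finite unions of languages $V\cdot F^\omega$ with $V$ regular and $F\in\K$. It does not change if $K$ is allowed to be any $\omega$-regular language.
\item Suppose that each $G^\theta$ replaces a family $F^\theta$ with regular domain, and that $K$ is a safety language. Then $K[\mathbf F]$ is a finite union of languages $V\cdot K'[\mathbf G]$, with $V$ regular and $K'$ a safety language.
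\item If $X=S$, then each family of $\C_k$ is replaced by one of $\C'_k$. Moreover $\Omega(\C_k)=\Omega(\C'_k)$ and $\Omega(\At_k)=\Omega(\At'_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only intersection needs a comment. Let $\eta$ be a morphism to a finite monoid recognizing the regular language. Split each letter $\theta$ into letters $(\theta,s)$ standing for $F^\theta\cap\eta^{-1}(s)$, discard those that stand for an empty family, and let the control check the product. Conclude by induction.

(2) An $\omega$-regular language $K$ is a finite union of languages $R'R^\omega$ with $R',R\subseteq\Theta^+$ regular. Then $K[\mathbf F]$ is the union of the languages $\dom(R'[\mathbf F])\cdot(R[\mathbf F])^\omega$. Conversely, $\theta^\omega$ is a safety language.

(3) For each state $q$ of a safety automaton for $K$, let $K_q$ be the language accepted from $q$. Let $V_q$ be obtained from the finite words leading to $q$ by substituting $\dom F^\theta$ for $\theta$. Then $K[\mathbf F]=\bigcup_qV_q\cdot K_q[\mathbf G]$.

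(4) A long path in an automaton for $R$ visits some state many times. Hence $R^S[\mathbf F]$ is replaced by the union of the families
$$R_{p,q}[\mathbf F]\cdot(R_{q,q}[\mathbf F])^{+S}\cdot R_{q,p'}[\mathbf F],$$
where $p$ is initial and $p'$ is final. The first claim follows by induction. For the two equalities, use (3), and note that substituting a finite set of nonempty words for each letter of a safety language gives a safety language.
\end{proof}

\subsection{From expressions to layers, and back}

\begin{prop}\label{prop:depth}
We have $\depth(L)\leq k$ if and only if $L\in\Omega(\C'_k)$.
\end{prop}

\begin{proof}
We have $F^{+X}\approx FF^X$, with equal domains. So each family of $\C'_k$ is equivalent to an expression of depth at most $k$ with the same domain. Lemma~\ref{lem:basic}(2) gives one implication.

For the other, we remove the empty word. Call $E$ \emph{nullable} if the constant sequence $\e$ matches it. For $E$ of depth at most $k$, we define $E^-\in\C'_k$ which replaces $E\setminus\{\e\}$. Constants, letters and sums are clear. Let $(E_1E_2)^-$ be $E_1^-E_2^-$, together with $E_2^-$ if $E_1$ is nullable, and with $E_1^-$ if $E_2$ is nullable. Let $(E^*)^-=(E^-)^+$ and $(E^X)^-=(E^-)^{+X}$, except that $(E^S)^-=(E^-)^+$ when $E$ is nullable. Finally, $E^\omega=(\dom E)^*\cdot(E^-)^\omega$.
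\end{proof}

\subsection{From automata to layers}

Fix an automaton. In this subsection we work over the alphabet $\Delta$. In a finite word, the first and last segments of a counter are \emph{outer} (they may coincide), and the others are \emph{inner}. For $\Gamma'\subseteq\Gamma$, a \emph{flag} is a set $\varphi\subseteq\Gamma'\times\{\text{first},\text{last}\}$, which designates some outer segments. Let $\Seg(\Gamma',\varphi)_N$ be the set of words of $\Delta^+$ in which, for every counter of $\Gamma'$:
\begin{itemize}
\item if $X=B$, all segments have size at most $N$;
\item if $X=S$, all inner or flagged segments have size at least $N$.
\end{itemize}

Let $\rho=\rho_1\cdots\rho_r$. Flags $\varphi_1,\dots,\varphi_r$ on the pieces \emph{cover} $\varphi$ if each inner or flagged segment of $\rho$ contains an inner or flagged segment of some piece, for the same counter. This is a regular condition on the sequence that lists, for each piece, its flag and the set of counters it resets.

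Suppose that each segment of $\rho$ is spread over at most $d$ pieces. If $X=B$, a bound $N$ on $\rho$ holds on the pieces, and a bound $N$ on the pieces gives the bound $dN$ on $\rho$. If $X=S$ and $\rho\in\Seg(\Gamma',\varphi)_N$, flag the largest part of each inner or flagged segment, unless this part is an inner segment of a piece. This gives covering flags with $\rho_i\in\Seg(\Gamma',\varphi_i)_{\lfloor N/d\rfloor}$. Conversely, covering flags with $\rho_i\in\Seg(\Gamma',\varphi_i)_N$ give $\rho\in\Seg(\Gamma',\varphi)_N$. Flags and covering are ignored below when $X=B$.

\begin{lem}\label{lem:seg}
Let $k=|\Gamma'|$. Up to $\approx$:
\begin{enumerate}
\item for $\gamma\in\Gamma'$, the restriction of $\Seg(\Gamma',\varphi)$ to words with no reset of $\gamma$ is in $\At_k$;
\item $\Seg(\Gamma',\varphi)$ is in $\C_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Regular constraints on pieces are imposed by Lemma~\ref{lem:basic}(1).

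(1) Let $X=B$. Take the $B$-layer whose factors belong to $\Seg(\Gamma'\setminus\{\gamma\},\emptyset)$, do not reset $\gamma$, and increment it at most once. For $N\geq1$, a word with bound $N$ splits into at most $N$ such factors. Conversely, at most $N$ factors with bound $N$ form a word with bound $N^2$.

Let $X=S$. If $\gamma$ is not flagged, it imposes nothing on the sizes, and the family is in $\C_{k-1}$ up to $\approx$. Otherwise, take the $S$-layer whose factors belong to families $\Seg(\Gamma'\setminus\{\gamma\},\varphi_i)$, increment $\gamma$ and do not reset it. Its control checks covering for the counters other than $\gamma$. This layer is contained in the required family. Conversely, a word in the $N$-th language of that family can be cut into exactly $\lfloor\sqrt N\rfloor$ pieces that increment $\gamma$. By the remark above, it belongs to the $\lfloor\sqrt N\rfloor$-th language of the layer.

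(2) A \emph{round} is a word that resets all counters of $\Gamma'$ while none of its proper prefixes does. Every word is a sequence of rounds, possibly followed by a remainder in which some counter is not reset. Cut off the last letter of each round. Each nonempty piece is now a single letter or is of the form treated in (1). Each segment meets at most two rounds (counting the remainder), hence at most four pieces.

Take the regular layer over such pieces whose control checks covering, and checks that the pieces other than the remainder form groups of at most two, each of which resets all counters. Single letters need no flag, since for large $N$ they never carry the largest part of a segment. The remark above, with $d=4$, shows that this layer is equivalent to $\Seg(\Gamma',\varphi)$.
\end{proof}

\begin{lem}\label{lem:autlay}
If $\bcnt(L)\leq k$, then $L\in\Omega(\C_k)$. If $k\geq1$ and $\cnt(L)\leq k$, then $L\in\Omega(\At_k)$.
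\end{lem}

\begin{proof}
Automata without counters are immediate, so let $|\Gamma|=k\geq1$. A word of $\Delta^\omega$ that satisfies the counter condition is an infinite sequence of rounds. Decompose it as in the previous proof. A safety automaton can check that the pieces form groups of at most two that reset all counters, and that all inner segments are covered. The counter condition does not depend on finite prefixes, so it defines a language $\Delta^*\cdot K[\mathbf F]$, with $K$ a safety language and all $F^\theta$ in $\At_k$.

Now restrict the prefix and the blocks to paths. Record in each letter $\theta$ the endpoints of the block, and whether it contains a B\"uchi transition. Being a run is then a safety condition on the control, and the B\"uchi condition is $\omega$-regular. Map each transition to its label and apply Lemma~\ref{lem:basic}.
\end{proof}

\subsection{From layers to automata}\label{sec:construction}

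Consider $V\cdot K[\mathbf F]$, where each $F^\theta$ is in $\C_k$ or in $\At_k$. We describe an automaton with counters $1,\dots,k$. It guesses the blocks and their nested decompositions. Its state holds a state of the safety automaton for $K$, and a state of the control of each layer currently open. In a first phase it reads a word of $V$ and finitely many blocks, with no counter action and no B\"uchi transition. It enters the second phase between two blocks.

In the second phase, the B\"uchi transitions are those that end a block. In an occurrence of an $X$-layer of level $j$, counter $j$ is incremented on the first letter of each factor, and is reset on the last letter of the occurrence. If both actions fall on the same letter, only the reset is performed. Nested $X$-layers have different levels, so counter $j$ measures the number of factors up to an error of one.

If $X=B$, all counters are also reset at the end of each block. If $X=S$, the automaton guesses, on entering the second phase, the set $J$ of levels that occur infinitely often. It forbids $X$-layers of the other levels from then on. A counter outside $J$ is reset at the ends of some blocks, chosen nondeterministically, and is incremented on all other letters.

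This B\"uchi $\omega X$-automaton recognizes $V\cdot K[\mathbf F]$. If $k\geq1$ and all $F^\theta$ are in $\At_k$, then an $X$-layer of level $k$ can only be a whole block. So counter $k$ is reset only at the ends of blocks, and the B\"uchi condition is redundant. Unions need no additional counter. Together with Lemma~\ref{lem:autlay}, this proves the following.

\begin{prop}\label{prop:cnt}
We have $\bcnt(L)\leq k$ if and only if $L\in\Omega(\C_k)$. For $k\geq1$, we have $\cnt(L)\leq k$ if and only if $L\in\Omega(\At_k)$.
\end{prop}

By Lemma~\ref{lem:basic}(4), it remains to study $\Omega(\K)$ for the following classes, which we call the \emph{target classes}:
$$\C'_k,\ \C_k,\ \At_{k+1}\quad\text{if }X=B;\qquad\qquad\C'_k,\ \At'_{k+1}\quad\text{if }X=S.$$

\section{Universal families}\label{sec:univ}

In this section we fix a stabilization semigroup $M$ and a map $h:A\to M$. A target class contains infinitely many families. We show that, as far as $M$ can tell, finitely many increasing sequences of families are enough.

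\subsection{Traces and types}

We examine a family through the terms that match it. Terms were introduced as witnesses of unboundedness by Hashiguchi \cite{Has90}. They are used in \cite{CKL10,Kup14} to describe the syntactic algebra of a cost function.

\begin{defi}
The \emph{trace} $\tau(F)\subseteq M$ of a family $F$ is the set of values of terms $t$ such that $(t(n))_n$ matches $F$. The family $F$ \emph{has type} $Z\subseteq M$ if, for every sequence matching $F$, almost all its words have trees with values in $Z$, and these trees can be chosen to form a pessimistic sequence.
\end{defi}

\begin{lem}\label{lem:pump}
Let $a_1\cdots a_r$ label a path from $p$ to $q$ in an automaton for $R$ with $s$ states, and let $x_i\in\tau(F^{a_i})$. The value of any $s$-high tree over $x_1\cdots x_r$ belongs to $\tau(R_{p,q}[\mathbf F])$.
\end{lem}

\begin{proof}
We build a term by induction on the tree. Leaves are given by the hypothesis. At a binary or idempotent node, concatenate the terms of the children.

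At a stabilization node, the children give terms $t_1,\dots,t_\ell$ with the same idempotent value $e$, and $\ell>s$. The path is in the same state after child $i$ and after child $j$, for some $i<j$. The term
$$t_1\cdots t_i\,(t_{i+1}\cdots t_j)^\sharp\,t_{j+1}\cdots t_\ell$$
has value $e^\sharp$. Each of its unfoldings follows a path with the same endpoints, so it matches the required family.
\end{proof}

\subsection{Universal systems}

\begin{defi}
A \emph{universal system} for a class $\K$ consists of a finite set $\Theta$, sets $Z_\theta\subseteq M$, and families $U^{\theta,m}\in\K$ for $\theta\in\Theta$ and $m\in\N$, such that:
\begin{description}
\item[(U1)] each $U^{\theta,m}$ has type $Z_\theta$;
\item[(U2)] for each $F\in\K$ there are $\theta$ and $m$ with $F\subseteq U^{\theta,m}$ and $Z_\theta\subseteq\tau(F)$;
\item[(U3)] for each $\theta$ there is a single nesting of layers, with $B$-automata in place of controls, from which $U^{\theta,m}$ is obtained by reading each such automaton $\ctl$ as $\ctl[m]$.
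\end{description}
\end{defi}

By (U3), the families increase with $m$. We write $\mathbf U^m$ for $(U^{\theta,m})_{\theta\in\Theta}$. A \emph{lift} of $\theta_1\cdots\theta_r$ is a word $x_1\cdots x_r$ with $x_i\in Z_{\theta_i}$.

\begin{prop}\label{prop:univ}
One can compute a universal system for each target class.
\end{prop}

\begin{proof}
For letters, take $\Theta=A$, $U^{a,m}=\{a\}$ and $Z_a=\{h(a)\}$. For a union of two classes, take the disjoint union of their systems. It remains to pass from a system for a class $\K$ to a system for the layers over $\K$. Property (U3) will be visible from the definitions.

The following observation is used for (U1). Suppose that $(u_i)$ matches a layer over $\mathbf U^m$, and decompose almost every $u_i$ according to a control word $v_i$. For each $\theta$ used infinitely often, apply (U1) to the sequence of all factors assigned to $\theta$. For almost all $i$, this gives trees over the factors of $u_i$ whose values form a lift of $v_i$. Placing pessimistic trees over these lifts on top of them gives pessimistic trees over the $u_i$. So it suffices to find suitable trees over lifts.

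For (U2), we are given a layer $F$ with control $R$ over families $F^a\in\K$. Choose indices $\theta(a)$ with $Z_{\theta(a)}\subseteq\tau(F^a)$ and $F^a\subseteq U^{\theta(a),m}$ for large $m$. Finally, for $Z\subseteq M$, let $W_Z\subseteq\Theta^+$ be the regular language of words all of whose lifts have their product in $Z$.

\medskip\noindent\emph{Regular layers, $X=S$.}
The new indices are the sets $Z\subseteq M$. The index $Z$ has type $Z$ and families $W_Z[\mathbf U^m]$. Simon trees form a high sequence, which gives (U1). For (U2), take $Z=\tau(F)$. Lemma~\ref{lem:pump}, applied to Simon trees, shows that $\theta(R)\subseteq W_Z$.

\medskip\noindent\emph{Regular layers, $X=B$.}
The indices and types are again the sets $Z$. Let $f_Z(v)$ be the least $n$ such that every lift of $v$ has an $n$-low tree of height at most $3|M|$ with value in $Z$. A tree of bounded height can be encoded by boundedly many sets of positions, so $f_Z$ is definable in cost MSO. Let $\ctl_Z$ be a $B$-automaton for $f_Z$, and take the regular layer over $\mathbf U^m$ with control $\ctl_Z[m]$.

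For each $m$, the function $f_Z$ is bounded on $\ctl_Z[m]$, which gives (U1). For (U2), take $Z=\tau(F)$, and let $s\geq2$ bound the number of states of an automaton for $R$. Each lift of a word of $\theta(R)$ has an $s$-computation of height at most $3|M|$. Its value is in $Z$ by Lemma~\ref{lem:pump}. Hence $f_Z\leq s$ on $\theta(R)$, and $\theta(R)\subseteq\ctl_Z[m]$ for large $m$.

\medskip\noindent\emph{Arbitrary $B$-layers.}
The index $Z$ has type $Z$ and families $(W_Z)^B[\mathbf U^m]$. The control words of a matching sequence have bounded length, so their Simon trees are low. This gives (U1). For a fixed word of $R$, a product of terms that match the corresponding families $F^a$ matches $F$. So $\theta(R)\subseteq W_{\tau(F)}$, which gives (U2).

\medskip\noindent\emph{Layers $G^{+B}$.}
Keep the indices $\theta$. Take the families $(U^{\theta,m})^{+B}$, and as type the subsemigroup generated by $Z_\theta$. The arguments are those of the previous case.

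\medskip\noindent\emph{Layers $G^{+S}$.}
Keep the indices $\theta$ and take the families $(U^{\theta,m})^{+S}$. The type is the set of values of terms over $Z_\theta$ that contain at least one $\sharp$. It is computed by saturation.

For (U1), the lifts have lengths $r_i\to\infty$. Choose $n_i\to\infty$ with $n_i^{3|M|}<r_i$ for almost all $i$, and take $n_i$-computations of height at most $3|M|$. They form a high sequence. Almost all of them contain a stabilization node, since otherwise they would have too few leaves. Their values therefore belong to the type.

For (U2), let $G\subseteq U^{\theta,m}$ and $Z_\theta\subseteq\tau(G)$. In a term over $Z_\theta$ containing a $\sharp$, substitute for each leaf a term of the same value that matches $G$. The $n$-th unfolding of the result is a product of at least $n$ unfoldings of these terms, so the result matches $G^{+S}$.
\end{proof}

\section{Approximating a language from below}\label{sec:approx}

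\subsection{Loops}\label{sec:loops}

Let $\aut$ be a B\"uchi $\omega X$-automaton. We first express acceptance in terms of finite words. Similar reductions are used in \cite{BC17,Skr14}.

A \emph{loop index} $\lambda$ consists of a state $q_\lambda$ and a flag $\varphi$ that designates at least one outer segment of each counter. The family $\Lambda^\lambda$ is over $\Delta$. Its $N$-th language consists of the cycles at $q_\lambda$ that contain a B\"uchi transition, reset every counter, and satisfy the following condition:
\begin{itemize}
\item if $X=B$, outer segments have size at most $N$ and inner segments have size at most $2N$;
\item if $X=S$, inner and flagged segments have size at least $N$.
\end{itemize}
Each $\Lambda^\lambda_N$ is closed under concatenation. Let $\bar\Lambda^\lambda$ be the family of labels of these cycles. Both families are regular: membership (for $X=B$), or non-membership (for $X=S$), is expressible in cost MSO.

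\begin{lem}\label{lem:cut}
Consider an infinite run and an infinite set of positions. The run is accepting if and only if some infinite subset of these positions cuts it into a prefix and a sequence matching some $\Lambda^\lambda$.
\end{lem}

\begin{proof}
Such a decomposition clearly gives an accepting run. Conversely, let the run be accepting. A position splits one segment of each counter into two parts. Keep infinitely many positions with the same state and, for each counter, with a largest part on the same side. Thin them out so that each piece contains a B\"uchi transition and resets all counters. For each counter, flag the last segment if the largest part is on the left of the cut, and the first segment otherwise. If $X=S$, each flagged segment is at least half of a segment of the run, so their sizes tend to infinity. If $X=B$, all sizes are bounded.
\end{proof}

For the rest of this section, $\aut$ recognizes $L$. Let $M$ recognize all the families $\bar\Lambda^\lambda$, with accepting sets $\Acc_\lambda$. We include in $M$ a coordinate, with trivial stabilization, that records the \emph{relation} of a word: the set of pairs of states that it connects in $\aut$. A word has the same relation as the value of any tree over it.

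For $c\subseteq Q$, we write $c\cdot u$ and $c\cdot x$ for the image of $c$ under the relation of a word $u$ or of an element $x$. Let $L_c$ be the language accepted from the states of $c$. Let $V_c$ be the regular language of words that lead from the initial state to exactly the set $c$. If $v\in V_c$, then $vw\in L$ if and only if $w\in L_c$.

For an idempotent $e\in M$, we call the pair $(c,e)$ \emph{accepting} if there is $\lambda$ such that $q_\lambda\in c\cdot e$ and $e^\sharp\in\Acc_\lambda$.

\begin{lem}\label{lem:pair}
Let $e$ be idempotent.
\begin{enumerate}
\item If $(c,e)$ is accepting and the words $u_i$ have pessimistic trees of value $e$, then $u_0u_1\cdots\in L_c$.
\item If $t$ is a term of value $e$ and $t(n)^n\,t(n+1)^{n+1}\cdots\in L_c$ for some $n\geq2$, then $(c,e)$ is accepting.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Form groups of $2,3,4,\dots$ consecutive words, and put each group under a stabilization node. These trees are pessimistic and have value $e^\sharp$. By (R1), the groups match $\bar\Lambda^\lambda$. Any nonempty product of the $u_i$ has the relation of $e$, so it leads from $c$ to $q_\lambda$. Lemma~\ref{lem:cut} gives an accepting run.

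(2) Apply Lemma~\ref{lem:cut} to the positions following the factors $t(j)^j$. We obtain $\lambda$ with $q_\lambda\in c\cdot e$, and pieces matching $\bar\Lambda^\lambda$. The $i$-th piece is a product of at least $\max(i,2)$ words $t(j)$, all with $j\geq i$. Put their natural trees under one stabilization node. The resulting sequence is both low and high, and its value is $e^\sharp$. By (R2), $e^\sharp\in\Acc_\lambda$.
\end{proof}

\subsection{The outermost control}

Fix a target class $\K$ and a universal system for it over $M$. Let $\tilde U^{\theta,m}$ be the restriction of $U^{\theta,m}$ to the words that have the relation of some element of $Z_\theta$. By (U1), almost all words of a sequence matching $U^{\theta,m}$ satisfy this restriction. If $X=B$, constant sequences show that the restriction changes nothing.

\begin{defi}
Let $c\subseteq Q$ and $n\geq2$. A word $v\in\Theta^+$ is \emph{$(c,n)$-obstructed} if some lift of some prefix of $v$ can be written $z_0z_1\cdots z_r$ with $r>n$, and there is an idempotent $e$ such that:
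\begin{itemize}
\item the pair $(c\cdot z_0,e)$ is not accepting;
\item each of $z_1,\dots,z_r$ has a tree of value $e$ and of height at most $4|M|$, which is $n$-high if $X=B$ and has no stabilization node if $X=S$.
\end{itemize}
Let $\kappa_c(v)$ be the least $n\geq2$ such that $v$ is not $(c,n)$-obstructed.
\end{defi}

The function $\kappa_c$ does not decrease when $v$ is extended. It is definable in cost MSO, because $n$ occurs only in lower bounds on cardinalities in the definition of an obstruction. Let $\ctl_c$ be a $B$-automaton for $\kappa_c$ in which every state can reach a final state. We will consider infinite runs of $\ctl_c$, with no acceptance condition.

\begin{lem}\label{lem:sound}
If $\ctl_c$ has an infinite run on $\alpha=\theta_0\theta_1\cdots$ with bounded counters, then $\{\alpha\}[\tilde{\mathbf U}^m]\subseteq L_c$ for all $m$.
\end{lem}

\begin{proof}
Each prefix of the run extends to a final state in boundedly many steps. So $\kappa_c$ is bounded, say by $n$, on the prefixes of $\alpha$.

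Let $u_0,u_1,\dots$ be the blocks of a word of $\{\alpha\}[\tilde{\mathbf U}^m]$. By (U1), almost all $u_i$ have pessimistic trees with values $x_i\in Z_{\theta_i}$. For the remaining indices, choose $x_i\in Z_{\theta_i}$ with the same relation as $u_i$.

For $i<j$, choose a tree of height at most $3|M|$ over $x_i\cdots x_{j-1}$: an $n$-computation if $X=B$, and a Simon tree if $X=S$. Colour $\{i,j\}$ by its value. Ramsey's theorem gives a factorization $x_0x_1\cdots=z_0z_1\cdots$ in which $z_0$ contains the exceptional indices and the trees of $z_1,z_2,\dots$ have the same value $y$. Some power $e=y^s$ with $1\leq s\leq|M|$ is idempotent. After joining $s$ trees at a time by binary nodes, we may assume that they all have value $e$ and height at most $4|M|$.

No prefix of $\alpha$ is $(c,n)$-obstructed, so $(c\cdot z_0,e)$ is accepting. Placing the trees of the $z_j$ on top of those of the $u_i$ gives pessimistic trees. We conclude by Lemma~\ref{lem:pair}(1).
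\end{proof}

\begin{lem}\label{lem:complete}
Let $K$ have a safety automaton with at most $s$ states, where $s\geq2$. Assume that $K[\mathbf F]\subseteq L_c$, and that $Z_{\theta(a)}\subseteq\tau(F^a)$ for each letter $a$. Then there is $m$ such that $\ctl_c$ has an infinite run with counters at most $m$ on every word of $\theta(K)$.
\end{lem}

\begin{proof}
Let $\alpha\in K$, and fix a run of the safety automaton on $\alpha$. Suppose that a prefix of $\theta(\alpha)$ is $(c,s)$-obstructed, by $z_0z_1\cdots z_r$ and $e$. As $r>s$, the run is in the same state $q$ after $z_i$ and after $z_j$, for some $i<j$. Apply Lemma~\ref{lem:pump} to $z_{i+1},\dots,z_j$ and concatenate. We obtain a term $t$ of value $e$ that matches $K_{q,q}[\mathbf F]$.

Each element of $\tau(F^a)$ has the relation of some word of $\dom F^a$. Substituting such words for the letters of $z_0\cdots z_i$ gives a word $u$ with $c\cdot u=c\cdot z_0\cdots z_i$. Repeating the cycle at $q$ forever is an accepting run of the safety automaton. Hence, for large $n$,
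$$u\;t(n)^n\,t(n+1)^{n+1}\cdots\in K[\mathbf F]\subseteq L_c .$$
By Lemma~\ref{lem:pair}(2), the pair $(c\cdot u,e)$ is accepting. Since $c\cdot u\cdot e=c\cdot z_0\cdot e$, so is $(c\cdot z_0,e)$. This is a contradiction.

Thus $\kappa_c\leq s$ on all prefixes of words of $\theta(K)$. These prefixes belong to $\ctl_c[m]$ for a single $m$, and K\"onig's lemma provides the infinite runs.
\end{proof}

\subsection{The approximations}

Let $p$ be a state of one of the automata $\ctl_c$, which we take to be disjoint. Let $K^m_p$ be the safety language of words having an infinite run from $p$ with counters at most $m$. Let $V'_p$ be the set of words $vu_1\cdots u_r$, with $r\geq0$, such that $v\in V_c$, some word $\theta_1\cdots\theta_r$ leads $\ctl_c$ from an initial state to $p$, and $u_i\in\bigcup_m\dom\tilde U^{\theta_i,m}$. This language is regular, since the union over $m$ is obtained by ignoring all counters. We define
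$$Y_m=\bigcup_p\ V'_p\cdot K^m_p[\tilde{\mathbf U}^m].$$

An automaton \emph{with static counters} is a B\"uchi $\omega X$-automaton $\U$ with additional counters that play no role in acceptance. Let $L(\U,m)$ be the set of words having an accepting run such that, in some suffix of this run, all segments of the static counters have size at most $m$.

\begin{thm}\label{thm:approx}
\begin{enumerate}
\item Each $Y_m$ belongs to $\Omega(\K)$ and is contained in $L$.
\item Each language of $\Omega(\K)$ contained in $L$ is contained in some $Y_m$.
\item One can compute an automaton $\U$ with static counters such that $Y_m\subseteq L(\U,m)\subseteq Y_{m+1}$ for all $m$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Membership is immediate if $X=B$, and follows from items (1) and (4) of Lemma~\ref{lem:basic} if $X=S$. A word of $Y_m$ consists of a word of $V_c$ followed by blocks along an infinite run of $\ctl_c$. Only finitely many of these blocks lie in the prefix from $V'_p$. So this run has bounded counters, and all the blocks come from $\tilde{\mathbf U}^{m'}$ for a single $m'$. Lemma~\ref{lem:sound} shows that the word is in $L$.

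(2) As the $Y_m$ increase, it suffices to treat a language $V\cdot K[\mathbf F]\subseteq L$. By (U2), choose $\theta(a)$ and $m$ with $F^a\subseteq U^{\theta(a),m}$ and $Z_{\theta(a)}\subseteq\tau(F^a)$. Let $K_q$ be the language accepted from the state $q$ of a safety automaton for $K$. Increase $m$ so that it satisfies Lemma~\ref{lem:complete} for each of the finitely many pairs $(q,c)$ with $K_q[\mathbf F]\subseteq L_c$.

Take a word of $V\cdot K[\mathbf F]$. Cut it between two blocks, late enough for all later blocks to come from $\tilde{\mathbf U}^m$. Let $v\in V_c$ be the prefix, and let $q$ be the state of the safety automaton at the cut. Then $v\cdot K_q[\mathbf F]\subseteq L$, so $K_q[\mathbf F]\subseteq L_c$. By Lemma~\ref{lem:complete}, the word belongs to $V_c\cdot K^m_p[\tilde{\mathbf U}^m]$ for an initial state $p$ of $\ctl_c$. It is therefore in $Y_m$.

(3) Apply the construction of Section~\ref{sec:construction} to the descriptions given by (U3), with prefixes $V'_p$ and outermost controls $\ctl_c$. Also keep the relation of the current block in the state, to enforce the restriction defining $\tilde{\mathbf U}^m$.

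The counters of the controls become static counters, with a fresh copy for each layer of each description. In the second phase, the action of a control transition is performed on the first letter of the corresponding factor. The static counters of a layer are reset on the last letter of each of its occurrences, and this reset overrides any other action. At most one increment per counter is lost in each occurrence. The first inclusion follows. For the second, cut the run at a late boundary between blocks. The prefix belongs to some $V'_p$, and all later runs of the controls have counters at most $m+1$.
\end{proof}

\section{Decision algorithm}\label{sec:algo}

We are now given a B\"uchi $\omega X$-automaton $\aut'$ for a language $L'$, and an automaton $\U$ with static counters. We want to decide whether $L'\subseteq L(\U,m)$ for some $m$. The bound $m$ must be the same for all words, whereas the bounds on the other counters, or their rates of growth, depend on the word.

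We therefore distinguish two ways of iterating a factor. The operator $\flat$ will stand for a number of iterations that is constant along an infinite word, but too large for a static counter. The operator $\sharp$ will stand for a number of iterations that tends to infinity.

\subsection{The semigroup of profiles}

In this section, $\lambda$ ranges over the loop indices of $\aut'$. Let $M$ and $h$ recognize the families $\bar\Lambda^\lambda$, with accepting sets $\Acc_\lambda$. We include in $M$ a coordinate recording the relation of a word in $\U$.

Let $\Delta$ be the set of transitions of $\U$, and let $\nu$ range over its loop indices, defined without the static counters. Let $M'$ and $h':\Delta\to M'$ recognize the families $\Lambda^\nu$, with accepting sets $\Acc'_\nu$. For each static counter, we include in $M'$ a coordinate recording the largest action performed on it, for the order $\e<\inc<\res$. Stabilization is trivial on these coordinates. An element of $M'$ is \emph{free} if none of them is $\inc$.

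A \emph{profile} is a pair $(x,P)$ with $x\in M$ and $P\subseteq M'$. Profiles are multiplied componentwise. The profile of a letter $a$ is $(h(a),\{h'(\delta):\delta\text{ is labelled by }a\})$. For an idempotent profile, set $(x,P)^\flat=(x,P^\flat)$ and $(x,P)^\sharp=(x^\sharp,P^\sharp)$, where:
\begin{itemize}
\item $P^\flat=P\cdot\{f\in P: f\text{ is a free idempotent}\}\cdot P$;
\item $P^\sharp$ is the set of values of terms over $P$ that contain at least one $\sharp$, and in which $\sharp$ is applied only to free idempotents.
\end{itemize}
These definitions adapt the subset constructions used for projections in \cite{Col13a}. Let $T$ be the closure of the profiles of letters under product, $\flat$ and $\sharp$. It is finite and computable.

\begin{lem}\label{lem:absorb}
If $e\in T$ is idempotent and $f\in\{e^\flat,e^\sharp\}$, then $f$ is idempotent and $ef=fe=f$.
\end{lem}

\begin{proof}
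Only the second coordinate needs an argument. For $P^\flat$, use $PP=P$ and the equality $ygz=(ygg)(ggz)$ for an idempotent $g$.

The sets $PP^\sharp$, $P^\sharp P$ and $P^\sharp P^\sharp$ are clearly contained in $P^\sharp$. An element of $P^\sharp$ can be written $yg^\sharp z=(yg^\sharp)(g^\sharp z)$, where $y,g,z$ are values of terms and $y,z$ may be absent. So it belongs to $P^\sharp P^\sharp$. Finally, if a term begins with a factor $t^\sharp$, we can replace this factor by $t\,t^\sharp$ without changing the value. After finitely many such steps the term begins with an element of $P$, so $P^\sharp\subseteq PP^\sharp$. The other side is symmetric.
\end{proof}

A \emph{profile tree} has values in $T$. Its inner nodes are binary nodes, $\flat$-nodes and $\sharp$-nodes. A node of the last two kinds has at least three children, all with the same idempotent value $e$, and its value is $e^\flat$ or $e^\sharp$ respectively. The tree \emph{has threshold $n$} if its $\flat$-nodes have at most $n$ children and its $\sharp$-nodes have more than $n$. Its first coordinate is then an $n$-computation in $M$. The next lemma extends Theorem~\ref{thm:exist} to this setting.

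\begin{lem}\label{lem:twospeed}
There is $H$ such that, for every $n\geq2$, every word of $T^+$ has a profile tree with threshold $n$ and of height at most $H$.
\end{lem}

\begin{proof}
Choose two-sided ideals $T=T_0\supset T_1\supset\dots\supset T_d=\emptyset$ such that each $T_j\setminus T_{j+1}$ is a $\mathcal J$-class. Let $e\in T_j$ be idempotent, and let $f\in\{e^\flat,e^\sharp\}$ be different from $e$. Then $f\in T_{j+1}$. Otherwise $f=ef$ would be $\mathcal J$-equivalent to $e$, hence $\mathcal R$-equivalent to it. Writing $e=fz$, we would get $f=fe=ffz=e$.

We show by descending induction on $j$ that words over $T_j$ have trees of height at most $(d-j)(3|T|+2)$. All profile trees in this proof have threshold $n$. Call a word \emph{dropping} if it has a profile tree of height at most $3|T|$ with value in $T_{j+1}$.

Suppose that a word over $T_j$ has no dropping factor. Take a Simon tree over it, and relabel each idempotent node as a binary node, a $\flat$-node or a $\sharp$-node according to its number of children. No value changes, since a lowest node whose value changed would span a dropping factor. So this word has a profile tree of height at most $3|T|$.

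Write an arbitrary word over $T_j$ as $v_1w_1\cdots v_rw_rv_{r+1}$, where each $w_i$ is a dropping factor of the remaining suffix that ends as early as possible, and $v_{r+1}$ has no dropping factor. The other $v_i$ have none either. Each $v_iw_i$ then has a tree of height at most $3|T|+1$ with value in $T_{j+1}$. Apply the induction hypothesis to the word formed by these values, and attach $v_{r+1}$ by a binary node.
\end{proof}

\begin{lem}\label{lem:realize}
There is $\ell_0\geq3$ such that for every $H$ there is $m$ with the following property. Consider words $u_i\in A^+$ with profile trees of height at most $H$ and of value $(x,P)$, whose $\sharp$-nodes have at least $\ell_0$ children. Let $y\in P$. Then there are words $\rho_i\in\Delta^+$, labelled by $u_i$, and trees in $M'$ over them, of value $y$ and of bounded height, such that:
\begin{enumerate}
\item in each $\rho_i$, the segments of the static counters have size at most $m$;
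\item if the $\flat$-nodes have boundedly many children, then these trees are low;
\item if the least number of children of a $\sharp$-node tends to infinity with $i$, then these trees are high.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed from the root to the leaves. At each node, we obtain the required element from elements of the second coordinates of the children. Leaves and binary nodes are immediate. Consider a node with $\ell\geq 3$ children, whose second coordinate is the idempotent set $P_0$.

At a $\flat$-node, the required element is $y'fy''$, where $y',f,y''\in P_0$ and $f$ is a free idempotent. Assign $y'$ to the first child, $y''$ to the last one and $f$ to the others. Join the middle children by an idempotent node if there are several, and use two binary nodes.

At a $\sharp$-node, the required element is the value of a term $t$ over $P_0$, which we fix once and for all. Since $P_0P_0=P_0$, we may assume that each subterm without $\sharp$ is a single element. For every large $\ell$, we build by induction on $t$ a tree with this value and with exactly $\ell$ leaves, all in $P_0$.
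\begin{itemize}
\item If $t=t_1t_2$ and one factor has no $\sharp$, give it one leaf and give the rest to the other factor. If both contain a $\sharp$, share the leaves as evenly as possible.
\item If $t=t_1^\sharp$ and $t_1$ has no $\sharp$, use a stabilization node with $\ell$ leaves.
\item If $t=t_1^\sharp$ and $t_1$ contains a $\sharp$, use a stabilization node with $\lfloor\sqrt\ell\rfloor$ children, which share the leaves as evenly as possible.
\end{itemize}
This tree has the height of $t$ and has no idempotent node. The number of children of its stabilization nodes tends to infinity with $\ell$. Finitely many terms $t$ are involved, so a single $\ell_0$ works for all of them.

Items (2) and (3) follow, and the final height is at most some $H'$ that depends only on $H$ and $T$. All idempotent and stabilization nodes have free values. Below such a node, a static counter is either untouched or reset in every child. So the largest size of a segment at most doubles at each node, and (1) holds with $m=2^{H'}$.
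\end{proof}

\subsection{The test and its correctness}

Let $\pi=|T|!$, so that the $\pi$-th power of every element of $T$ is idempotent. Consider the following condition.

\begin{quote}
$(\ast)$ Let $v\in A^*$ lead $\aut'$ from its initial state to $q_\lambda$, and let $(x,P)\in T$ satisfy $x\in\Acc_\lambda$. Let $d$ be the set of states that $\U$ can reach by reading $v$. Then there is $\nu$ such that $q_\nu\in d\cdot x^\pi$ and $(P^\pi)^\sharp$ contains a free element of $\Acc'_\nu$.
\end{quote}
The word $v$ matters only through the sets of states it reaches in the two automata. Hence $(\ast)$ is decidable.

\begin{lem}\label{lem:if}
If $(\ast)$ holds, then $L'\subseteq L(\U,m)$ for some $m$.
\end{lem}

\begin{proof}
Let $w\in L'$. By Lemma~\ref{lem:cut}, we can write $w=v_0u_0u_1\cdots$, where $v_0$ leads to some $q_\lambda$ and $u_i\in\bar\Lambda^\lambda_{N_i}$ for an admissible sequence $(N_i)$. We may take this sequence to be constant if $X=B$, and nondecreasing if $X=S$. Then $u_i\cdots u_{j-1}\in\bar\Lambda^\lambda_{N_i}$ for all $i<j$.

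Let $H$ be given by Lemma~\ref{lem:twospeed}, and let the thresholds $n_i\geq\ell_0$ be given by (R3). For $i<j$, choose a profile tree over $u_i\cdots u_{j-1}$ with threshold $n_i$ and of height at most $H$. Colour $\{i,j\}$ by its value. Ramsey's theorem gives a factorization $w=vz_0z_1\cdots$ in which $v$ leads to $q_\lambda$ and the trees of all the $z_i$ have the same value $(x,P)$. By (R3), we have $x\in\Acc_\lambda$. Let $\nu$ and a free element $y\in(P^\pi)^\sharp\cap\Acc'_\nu$ be given by $(\ast)$.

Join the $z_i$ in groups of $\pi$ by binary nodes. Then put $\ell_0,\ell_0+1,\ell_0+2,\dots$ consecutive groups under $\sharp$-nodes. The resulting profile trees have height at most $H+\pi$, and their second coordinate is $(P^\pi)^\sharp$. Apply Lemma~\ref{lem:realize} to them and to $y$. Since $(n_i)$ is admissible, we obtain words $\rho_i$ with pessimistic trees of value $y$. By (R1), they match $\Lambda^\nu$. In particular, almost all of them are cycles at $q_\nu$.

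The word $v$, followed by any positive number of groups, leads $\U$ to the set $d\cdot x^\pi$, which contains $q_\nu$. So $w$ has a run ending with $\rho_i\rho_{i+1}\cdots$ for some $i$. This run is accepting by Lemma~\ref{lem:cut}. The static segments of each $\rho_i$ have size at most some $m_0$, which does not depend on $w$. As $y$ is free, each static counter is reset in every $\rho_i$ or is touched in none. Hence $w\in L(\U,2m_0)$.
\end{proof}

\begin{lem}\label{lem:onlyif}
If $L'\subseteq L(\U,m)$ for some $m$, then $(\ast)$ holds.
\end{lem}

\begin{proof}
Let $v$, $\lambda$, $(x,P)$ and $d$ be as in $(\ast)$. The profile $(x,P)$ is the value of an expression $t$ built from letters by product, $\flat$ and $\sharp$. Let $a=(m+2)^{3|M'|}+1$. Let $t_n$ be the word obtained from $t$ by reading $\flat$ as an $a$-th power and $\sharp$ as an $n$-th power. The words $t_n$ have natural trees in $M$ of value $x$, in which $\flat$ gives an idempotent node. These trees are both low and high. By (R1), the sequence $(t_n)$ matches $\bar\Lambda^\lambda$. So for large $n_0$ we have
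$$w=v\prod_{n\geq n_0}(t_n^{\,\pi})^n\in L'\subseteq L(\U,m).$$

Take a run of $\U$ that witnesses this, and apply Lemma~\ref{lem:cut} to the positions following the factors $(t_n^{\,\pi})^n$. We obtain $\nu$ with $q_\nu\in d\cdot x^\pi$, and pieces $\rho_i$ matching $\Lambda^\nu$. Each static counter is reset infinitely often or is incremented finitely often. After dropping and merging pieces, we may thus assume that each static counter is reset in every $\rho_i$ or is touched in none, and that its segments have size at most $m$. Any tree over $\rho_i$ then has a free value. By (R2), it suffices to build, for large $i$, optimistic trees over the $\rho_i$ with values in $(P^\pi)^\sharp$.

The label of $\rho_i$ is a product of at least $i$ words $t_n^{\,\pi}$, all with $n\geq i$. Choose $b_i\geq m+2$ with $b_i^{3|M'|}<i$ for large $i$. We take $b_i\to\infty$ if $X=B$, and $b_i=m+2$ if $X=S$. Each occurrence in this label of the unfolding of a subexpression of $t^\pi$ determines a factor of $\rho_i$. By induction on the subexpression, we give this factor a tree whose value is in the second coordinate of the profile of the subexpression. Letters and products are immediate. For an iteration, the copies have trees with values $y_1,\dots,y_\ell$ in an idempotent set $P_0$.
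\begin{itemize}
\item For $\flat$, we have $\ell=a$. Take a Simon tree over $y_1\cdots y_\ell$. By the choice of $a$, it has an idempotent node with more than $m+2$ children. The value $f\in P_0$ of this node is free, since otherwise a static segment would have size greater than $m$. As $f=fff$, the value of the tree lies in $P_0fP_0\subseteq P_0^\flat$.
\item For $\sharp$, we have $\ell\geq i$. Take a $b_i$-computation of height at most $3|M'|$ over $y_1\cdots y_\ell$. It contains a stabilization node, because $\ell>b_i^{3|M'|}$. Each stabilization node has more than $m$ children, so their common value is free. The value of the tree thus lies in $P_0^\sharp$.
\end{itemize}
Finally, treat the sequence of all factors $t_n^{\,\pi}$ of $\rho_i$ as one more iteration $\sharp$. We obtain trees of bounded height with values in $(P^\pi)^\sharp$. They are $b_i$-high and $\max(a,b_i)$-low. So they are high if $X=B$ and low if $X=S$, that is, optimistic.
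\end{proof}

The two lemmas prove the following.

\begin{thm}\label{thm:static}
Given an $\omega X$-regular language $L'$ and an automaton $\U$ with static counters, one can decide whether $L'\subseteq L(\U,m)$ for some $m$.
\end{thm}

\subsection{Decidability of the hierarchies}

\begin{thm}\label{thm:main}
Let $X\in\{B,S\}$, and let $\mu$ be one of $\depth$, $\cnt$ and $\bcnt$. Given $\omega X$-regular languages $L',L$ and $k\in\N$, one can decide whether there is an $\omega X$-regular language $Y$ with $L'\subseteq Y\subseteq L$ and $\mu(Y)\leq k$. In particular, $\depth(L)$, $\cnt(L)$ and $\bcnt(L)$ are computable.
\end{thm}

\begin{proof}
Leave aside the case where $\mu=\cnt$ and $k=0$. By Section~\ref{sec:layers}, the languages of measure at most $k$ form the class $\Omega(\K)$ for a target class $\K$. Compute the automaton $\U$ of Theorem~\ref{thm:approx}. By that theorem, $Y$ exists if and only if $L'\subseteq Y_m$ for some $m$, that is, if and only if $L'\subseteq L(\U,m)$ for some $m$. Theorem~\ref{thm:static} decides this.

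In the remaining case, $Y$ must be a safety language. Take an automaton for $L'$, remove the states from which no word is accepted, and forget the counters. The resulting safety automaton recognizes the topological closure of $L'$, which is the least safety language containing $L'$. Its inclusion in $L$ is an instance of Theorem~\ref{thm:static} with no static counter.

To compute $\mu(L)$, take $L'=L$ and try $k=0,1,2,\dots$ in turn.
\end{proof}

\begin{cor}
It is decidable whether an $\omega B$-regular or $\omega S$-regular language is $\omega$-regular.
\end{cor}

\begin{cor}\label{cor:cost}
Given a regular cost function $f$ on $A^+$, one can compute the least number of counters of an $X$-automaton, and the least depth of an $X$-expression, defining a function equivalent to $f$.
\end{cor}

\begin{proof}
Let $F_N=\{u:f(u)\leq N\}$ if $X=B$, and $F_N=\{u:f(u)\geq N\}$ if $X=S$. Equivalence of functions corresponds to $\approx$ on families. By the proof of Proposition~\ref{prop:depth}, depth $k$ suffices if and only if $F$ is equivalent to a family of $\C'_k$. By Lemma~\ref{lem:seg} and the construction of Section~\ref{sec:construction} for a single block, $k$ counters suffice if and only if $F$ is equivalent to a family of $\C_k$. (An $S$-automaton can guess which segments will not be checked, and omit their increments and closing resets. So we may assume that all its resets are checked.)

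Let $\K$ be the corresponding target class. Let $M$ recognize $F$ with accepting set $\Acc$, and take a universal system for $\K$. We claim that $F$ is equivalent to a family of $\K$ if and only if there are $\theta$ and $m$ such that $Z_\theta\subseteq\Acc$ and every sequence matching $F$ matches $U^{\theta,m}$. Indeed, if $F\approx G\in\K$, then $\tau(G)\subseteq\Acc$ by (R2), and (U2) gives $\theta$ and $m$. Conversely, for such $\theta$ and $m$, we have $F\approx U^{\theta,m}$ by (U1) and (R1).

Let $\$$ be a new letter. The condition on sequences says that
$$(A+\$)^*(F\$)^\omega\subseteq(A+\$)^*(U^{\theta,m}\$)^\omega .$$
The left side is effectively $\omega X$-regular. As in Theorem~\ref{thm:approx}(3), the right sides are described by one automaton with static counters. For each $\theta$, Theorem~\ref{thm:static} decides whether $m$ exists.
\end{proof}

\section{Expressive power of the levels}\label{sec:power}

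We have $\C'_k\subseteq\C_k\subseteq\At_{k+1}$. By Section~\ref{sec:layers}, this gives $\bcnt\leq\depth$ and $\bcnt\leq\cnt\leq\bcnt+1$. If $X=S$, Lemma~\ref{lem:basic}(4) also gives $\bcnt=\depth$.

\subsection{Strictness}

\begin{thm}\label{thm:strict}
For $X\in\{B,S\}$ and every $k\geq1$, there is an $\omega X$-regular language $L_k$ with $\depth(L_k)=\cnt(L_k)=\bcnt(L_k)=k$.
\end{thm}

\begin{proof}
We take $L_k=E_k^\omega$, where
\begin{align*}
E_1&=a_1^Bb_1, & E_{j+1}&=(E_j^*a_{j+1})^Bb_{j+1} &&\text{if }X=B,\\
E_1&=a_0^Sa_1, & E_{j+1}&=E_j^Sa_{j+1} &&\text{if }X=S.
\end{align*}
Clearly $\depth(L_k)\leq k$. Taking as blocks the outermost $X$-iteration and the last letter of $E_k$ shows that $L_k\in\Omega(\At_k)$, so $\cnt(L_k)\leq k$. It remains to prove that $\bcnt(L_k)\geq k$.

\medskip\noindent\emph{Case $X=B$.}
Consider a B\"uchi $\omega B$-automaton for $L_k$ with $s$ states. Let $w_0(n)=\e$ and $w_j(n)=(w_{j-1}(n)^na_j)^sb_j$. The word $w_k(1)w_k(2)\cdots$ has an accepting run, whose counters are bounded by some $N$. In each occurrence of $w_j(n)$, choose a cycle of the run that reads a positive power of $w_{j-1}(n)^na_j$.

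Suppose that, for infinitely many $n$, a chosen cycle inside $w_k(n)$ resets every counter that it increments. Pick one for each such $n$, and repeat the $i$-th of them $i$ times. The new run is accepting, with counters bounded by $2N$. For some $j$, its label has factors with no $b_j$ and with arbitrarily many letters $a_j$. This is impossible in $L_k$.

So for some $n>N$, each chosen cycle inside $w_k(n)$ increments a counter without resetting it. We show by induction that the run increments at least $j$ counters on each occurrence of $w_j(n)$. Let $\gamma$ be such a counter for the cycle of this occurrence. If $j>1$, one of the copies of $w_{j-1}(n)$ in this cycle does not increment $\gamma$, since $n>N$. By induction, that copy increments $j-1$ other counters.

\medskip\noindent\emph{Case $X=S$.}
Suppose that $\bcnt(L_k)=d$. Then $L_k$ contains a nonempty language $V\cdot F^\omega$ with $F\in\C'_d$. If a family of $\C'_d$ is matched by some sequence, then it is matched by the unfoldings of a term with at most $d$ nested operators $\sharp$. This follows by induction, using a single control word for a regular layer and one $\sharp$ for an $S$-layer. Let $t$ be such a term for $F$. Then $v\,t(n_0)\,t(n_0+1)\cdots\in L_k$ for some $v$ and $n_0$, so $t$ contains $a_k$.

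Let $t'$ be either $t$ or the argument of a $\sharp$ in $t$, and suppose that it contains $a_j$ with $j\geq1$. Arbitrarily far in the word, there are two consecutive unfoldings of $t'$. An occurrence of $a_j$ in the second one ends a factor described by $E_j$. This factor contains no other $a_j$, so it lies within the two unfoldings. Its number of letters $a_{j-1}$ tends to infinity. Hence $a_{j-1}$ occurs under a $\sharp$ inside $t'$. Starting from $t'=t$ and $j=k$, we find $k$ nested operators $\sharp$, so $d\geq k$.
\end{proof}

\subsection{Depth and star height}

For a regular language $R\subseteq A^*$, let $L_R$ be the set of words $u_0\$u_1\$\cdots$ in which the $u_i$ belong to $R$ and have bounded length.

\begin{prop}
For $X=B$, we have $\cnt(L_R)\leq1$, and $\depth(L_R)$ is the star height of $R$.
\end{prop}

\begin{proof}
A single counter can measure the distance between consecutive letters $\$$. If $E$ is obtained from a regular expression for $R$ by turning each star into $B$, then $L_R=(E\$)^\omega$. So the depth is at most the star height.

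Conversely, let $L_R=\bigcup_iV_i\cdot E_i^\omega$, where the $E_i$ have depth at most $k$. We may assume that no summand is empty, and that no subexpression has an empty domain. If $G$ is some $E_i$, or is the argument of a star in some $E_i$, then every nonempty word of $\dom G$ contains $\$$. Otherwise, iterating such a word would give a word of $L_R$ with arbitrarily long factors in $A^*$.

For an expression $G$, let $W(G)$, $P(G)$, $S(G)$ and $I(G)$ be the sets of words $u\in A^*$ such that, respectively, $u$ is a word, $u\$$ is a prefix of a word, $\$u$ is a suffix of a word, and $\$u\$$ is a factor of a word of $\dom G$. For a sum or a product, these four languages are obtained from those of the arguments by union and concatenation. For an iteration of $G$, they are
$$W^*,\qquad W^*P,\qquad SW^*,\qquad I+SW^*P,$$
where $W,P,S,I$ are the languages of $G$. If the iteration is a star, then $W^*=\{\e\}$. By induction, $I(E_i^*)$ has star height at most $k$.

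Finally, $R=\bigcup_iI(E_i^*)$. Indeed, each word of $\dom E_i^*$ is a factor of a word of $L_R$, and $(u\$)^\omega\in L_R$ for each $u\in R$.
\end{proof}

Since star height is unbounded \cite{Egg63}, the depth of an $\omega B$-regular language is not bounded by any function of its number of counters.

\section{Conclusion}

We have shown that the hierarchies of $\omega B$- and $\omega S$-regular languages by number of counters and by nesting of exponents are strict and decidable. The algorithm also decides whether a language of a given level lies between two given languages, and it applies to regular cost functions on finite words. The two classes behave differently. In the presence of a B\"uchi condition, counters and exponents give the same hierarchy for $S$, whereas for $B$ the nesting of exponents contains star height.

We have made no attempt to optimize the algorithm, and the exact complexity of these problems is left open. So is the mixed class $\omega BS$. There, a number of iterations may be neither bounded nor divergent, and the operators $\flat$ and $\sharp$ do not account for this third behaviour.

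\end{document}
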